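\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumptions}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\SW}{\mathcal{SW}}
\newcommand{\USW}{\overline{\mathcal{SW}}}
\newcommand{\W}{\mathcal W_1}
\newcommand{\E}{\mathbb E}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathcal G}
\newcommand{\F}{\mathcal F}
\newcommand{\M}{\mathcal M}
\newcommand{\Mac}{\mathcal M^{\mathrm{ac}}}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Sharp limit theorems for the specific Wasserstein divergence]{Sharp limit theorems for the specific Wasserstein divergence}
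\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The specific $p$-Wasserstein divergence of Backhoff-Veraguas and Zhang compares two continuous martingales through their one-step conditional laws on a fine time grid. These authors computed it for real martingales with volatility in $L^{p\vee2}$, and proved almost sure convergence for uniformly elliptic Lipschitz diffusions.

We find sharp forms of both statements, for every $p>0$ and in every dimension. For $p<2$ almost sure convergence holds for every continuous martingale. For $p>2$ it holds when the volatility is in $L^p$, and for $p=2$ the threshold is $L^2\log\log L$. Among martingales with absolutely continuous quadratic variation, the formula for the divergence needs no integrability assumption exactly when $p\notin[1,2)$, and for $p\in[1,2)$ we find the optimal moment condition. For $p>2$, boundedness of the discrete divergences forces the quadratic variation to be absolutely continuous.
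\end{abstract}

\maketitle

\section{Introduction}

This paper determines how far the limit theorem for the specific Wasserstein divergence extends.

Laws of continuous martingales with different volatilities are mutually singular, so relative entropy cannot say how far apart they are. Gantert \cite{Ga91} proposed to compare them on a time grid and to rescale as the grid is refined. Backhoff-Veraguas and Zhang \cite{BZ} carried out this construction with a power of the Wasserstein distance in place of the entropy. Their main theorem expresses the limit through the two volatilities. It leaves three questions open.
\begin{itemize}
\item The formula makes sense for every volatility. Does it hold without integrability assumptions?
\item The quantities before the limit are expectations of sums along the path. Do these sums converge almost surely for martingales that are not regular diffusions?
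\item The divergence is defined for all continuous martingales. What does it do when the quadratic variation has a singular part?
\end{itemize}
We answer these questions for all $p>0$. The answers change at $p=1$ and at $p=2$.

\subsection{Specific Wasserstein divergence}

For this introduction, let $\Q$ be the law of a real continuous martingale $X$, and write $d\langle X\rangle_t=\sigma_t^2\,dt+d\langle X\rangle^s_t$ for the Lebesgue decomposition of its quadratic variation. Let $\PP$ be the law of a diffusion $dY_t=\eta(t,Y_t)\,dB_t$, with transition kernels $P_{s,t}$. For $N=2^n$ put
\[
S^n_p:=N^{p/2-1}\sum_{i=1}^N\W^p\Big(\mathcal L_\Q\big(X_{i/N}\,|\,X_{1/N},\dots,X_{(i-1)/N}\big),\,P_{\frac{i-1}N,\frac iN}(X_{(i-1)/N},\cdot)\Big),
\]
where $\W$ is the $1$-Wasserstein distance. The specific $p$-Wasserstein divergence is $\SW_p(\Q\|\PP):=\liminf_n\E_\Q[S_p^n]$. The candidate limit of $S^n_p$ is
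\[
S_p:=(2/\pi)^{p/2}\int_0^1\big||\sigma_t|-|\eta(t,X_t)|\big|^p\,dt .
\]
By \cite[Theorem 2.9]{BZ}, we have $\E_\Q[S^n_p]\to\E_\Q[S_p]$ if $\langle X\rangle^s=0$, $\sigma\in L^{p\vee2}(dt\otimes\Q)$, and $\eta$ is bounded and Lipschitz in space. The same theorem gives $S^n_p\to S_p$ almost surely if both laws are time-homogeneous diffusions whose coefficients are Lipschitz, bounded and bounded away from zero.

Our main result, Theorem~\ref{thm:main}, replaces the hypotheses on $\Q$ by the following ones. Here ``a.c.'' means $\langle X\rangle^s=0$.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|c|c}
 & $\E_\Q[S^n_p]\to\E_\Q[S_p]$ & $S^n_p\to S_p$ almost surely\\ \hline
$0<p<1$ & no assumption & no assumption\\
$1\le p<2$ & $\E_\Q[\langle X\rangle_1^{p/2}]<\infty$ & no assumption\\
$p=2$ & a.c. & a.c.\ and $\sigma\in L^2\log\log L$\\
$p>2$ & a.c. & a.c.\ and $\sigma\in L^p$
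\end{tabular}
\end{center}
The theorem holds in any dimension, and $\eta$ only has to be continuous in space and of linear growth. The expectations converge along all partitions with vanishing mesh. We also prove that $\limsup_n\E_\Q[S^n_p]=\infty$ whenever $p>2$ and $\langle X\rangle^s\neq0$. For $p>2$ the upper limit is therefore known for every continuous martingale.

\subsection{Sharpness of the assumptions}

Theorem~\ref{thm:sharp} shows that none of the three integrability conditions in the table can be replaced by one of smaller order, even when $\PP$ is the Wiener measure $\mathbb W$. In particular, for $1\le p<2$ the divergence can be infinite while $\E_\Q[S_p]$ is finite. For $p=2$ almost sure convergence can fail under the very hypotheses which give convergence of the expectations in \cite{BZ}.

Absolute continuity cannot be dropped for $p\ge2$ either. We construct a martingale whose quadratic variation has a singular part and for which $\SW_p(\Q\|\mathbb W)=0$ for all $p$. The construction shows that for $p\geq2$ no formula $\SW_p(\Q\|\mathbb W)=\E_\Q[F]$ holds for all continuous martingales.

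\subsection{Connections to the literature}

For the specific relative entropy, Gantert \cite{Ga91} and F\"ollmer \cite{Fo22} proved a lower bound in terms of the quadratic variation, and equality was obtained for classes of diffusions in \cite{BB24,BU23}. Other divergences have recently been derived from trinomial and Poisson approximations \cite{BZ26,BDRZ}. For the specific Wasserstein divergence we know of no limit theorem beyond \cite[Theorem 2.9]{BZ}. From that paper we take the comparison of conditional laws with Gaussians and the use of the discrete predictable $\sigma$-fields on $[0,1]\times\Omega$.

The sums $S^n_p$ are conditional counterparts of realized power variations, for which see \cite{Ja08}. Monroe \cite{Mo76} showed that the realized quadratic variation of a continuous martingale need not converge almost surely along refining partitions. For Brownian motion, mesh $o(1/\log n)$ is sufficient by Dudley \cite{Du73} and best possible by Fernandez de la Vega \cite{FV74}. The same scale $1/\log n$ is behind our $L^2\log\log L$ condition. That a singular quadratic variation makes realized variations of higher order explode is also familiar; see \cite{HNS09} for fractional martingales. Our difficulty is that $\W$ controls only conditional first moments, and only given the sampled past.

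Three further ideas are borrowed. Lemma~\ref{lem:weak} is a stopping argument of the kind used for square functions in \cite{Bu73}. Section~\ref{sec:critical} uses the method of mixtures for self-normalized martingales \cite{dlP04}. The bisection in Section~\ref{sec:sharp} is modelled on the standard reason why threshold functions fail the uniform martingale law of large numbers; see \cite{RST15}.

\section{Specific Wasserstein divergence between general martingales}

\subsection{Setting and main result}

Let $X$ be the canonical process on $\Omega=C([0,1];\R^d)$, and let $X^*=\sup_t|X_t|$. We denote by $\M$ the set of laws under which $X$ is a martingale with $X_0=0$. Any other starting point is handled by translation. Given $\Q\in\M$, we write $\E$ for its expectation and $(\F_t)$ for the usual augmentation of the canonical filtration. We decompose
\[
d\langle X\rangle_t=\sigma_t^2\,dt+d\langle X\rangle^s_t ,
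\]
with $\sigma$ predictable, symmetric and positive semidefinite, and $d\langle X\rangle^s$ singular. We put $A=\tr\langle X\rangle$ and $A^s=\tr\langle X\rangle^s$. The laws with $A^s=0$ form the set $\Mac$.

Matrices carry the Frobenius norm, and $\gamma_s:=\mathcal N(0,ss^\top)$ for $s\in\R^{d\times d}$. For some $c_d>0$,
\begin{equation}\label{eq:gauss}
\W(\gamma_s,\gamma_{s'})\le|s-s'|,\qquad c_d|s|\le\W(\gamma_s,\delta_0)\le|s| .
\end{equation}
As in \cite{BZ}, the reference law $\PP$ enters only through its transition kernels.

\begin{assumptions}\label{ass}
The function $\eta:[0,1]\times\R^d\to\R^{d\times d}$ is Borel, continuous in $x$ for each $t$, and satisfies $|\eta(t,x)|\le C(1+|x|)$. For $s<t$ we are given a Borel kernel $P_{s,t}$ such that, for every $x$, the measure $P_{s,t}(x,\cdot)$ is the law of $Y_t$ for some weak solution of $dY_u=\eta(u,Y_u)\,dB_u$, $Y_s=x$.
\end{assumptions}

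Let $\Pi=\{0=t_0<\dots<t_N=1\}$ be a partition with mesh $|\Pi|$. We use the notation
\[
I_i=(t_{i-1},t_i],\quad h_i=t_i-t_{i-1},\quad \Delta_iX=X_{t_i}-X_{t_{i-1}},\quad \G_i=\sigma(X_{t_0},\dots,X_{t_i}).
\]
Let $\mu_i$ be the conditional law of $\Delta_iX/\sqrt{h_i}$ given $\G_{i-1}$. Let $\nu_i$ be the image of $P_{t_{i-1},t_i}(X_{t_{i-1}},\cdot)$ under $y\mapsto(y-X_{t_{i-1}})/\sqrt{h_i}$. Any family indexed by $i$ is also viewed as a step function of time, so that $\mu^\Pi_t=\mu_i$ for $t\in I_i$. A superscript $n$ in place of $\Pi$ refers to the dyadic partition with step $2^{-n}$, which we call level $n$.

\begin{definition}
For $p>0$ we set
\[
S^\Pi_p:=\sum_{i}h_i\,\W^p(\mu_i,\nu_i),\qquad S_p:=\int_0^1\W^p\big(\gamma_{\sigma_t},\gamma_{\eta(t,X_t)}\big)\,dt ,
\]
and $\SW_p(\Q\|\PP):=\liminf_n\E[S^n_p]$, $\USW_p(\Q\|\PP):=\limsup_n\E[S^n_p]$.
\end{definition}

For $d=1$ these are the objects of the introduction, by scaling and because $\W(\gamma_s,\gamma_{s'})=\sqrt{2/\pi}\,||s|-|s'||$. We write $\bar\Q=dt\otimes\Q$, with expectation $\bar\E$, and $\|\cdot\|_p$ for the norm of $L^p([0,1],dt)$.

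\begin{theorem}\label{thm:main}
Let $\Q\in\M$, and let $\PP$ satisfy Assumption~\ref{ass}.
\begin{enumerate}
\item Let $0<p<2$. Then $S^n_p\to S_p$ a.s. If $p<1$, or if $\E[A_1^{p/2}]<\infty$, then also $S_p^\Pi\to S_p$ in $L^1(\Q)$ as $|\Pi|\to0$.
\item Let $p\ge2$ and $\Q\in\Mac$. Then $\E[S^\Pi_p]\to\E[S_p]\in[0,\infty]$ as $|\Pi|\to0$. The limit is finite if and only if $\sigma\in L^p(\bar\Q)$, and then $S_p^\Pi\to S_p$ in $L^1(\Q)$.
\item Let $\Q\in\Mac$. Then $S^n_p\to S_p$ a.s.\ if $p>2$ and $\sigma\in L^p(\bar\Q)$, or if $p=2$ and
\begin{equation}\label{eq:loglog}
\E\int_0^1|\sigma_t|^2\log\log\big(e^e+|\sigma_t|\big)\,dt<\infty .
\end{equation}
\item Let $p>2$ and $\Q\notin\Mac$. Then $\USW_p(\Q\|\PP)=\infty$.
\end{enumerate}
\end{theorem}

\begin{remark}
For $p>2$ and every $\Q\in\M$, parts (2) and (4) give
\[
\USW_p(\Q\|\PP)=\begin{cases}\E[S_p],&\Q\in\Mac,\\+\infty,&\text{otherwise.}\end{cases}
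\]
In particular $\USW_p(\Q\|\mathbb W)=0$ only for $\Q=\mathbb W$. By Theorem~\ref{thm:sharp}, this is false for $\SW_p$.
\end{remark}

\begin{remark}
Continuity of $\eta$ in space cannot simply be omitted. For $d=1$ and $\eta=1+\one_{\{x=0\}}$, the Brownian kernels satisfy the rest of Assumption~\ref{ass}. If $X\equiv0$ under $\Q$, then $S^n_p=(2/\pi)^{p/2}$ while $S_p=2^p(2/\pi)^{p/2}$.
\end{remark}

Below, $C$ and $c$ denote positive constants that do not depend on the partition. We use throughout the conditional first moments
\[
b_i:=\E\big[|\Delta_iX|\,\big|\,\G_{i-1}\big],\qquad g_i:=b_i/\sqrt{h_i}=\W(\mu_i,\delta_0),
\]
which satisfy $\|g^\Pi\|_2^2=\sum_ib_i^2$.

\subsection{Gaussian approximation of the conditional laws}

We begin with the reference kernels.

\begin{lemma}\label{lem:ref}
For every path we have $\W(\nu^\Pi_t,\delta_0)\le C(1+X^*)$, and for every $p>0$,
\[
\int_0^1\W^p\big(\nu^\Pi_t,\gamma_{\eta(t,X_t)}\big)\,dt\to0\qquad\text{as }|\Pi|\to0 .
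\]
\end{lemma}

\begin{proof}
Fix the path $X$. Let $Y^i$ be the solution that defines $\nu_i$, and let $\tilde\E$ denote expectation over it. By linear growth,
\[
\tilde\E\sup_{u\in I_i}|Y^i_u-X_{t_{i-1}}|^4\le C(1+X^*)^4h_i^2 ,
\]
which gives the first claim. Put $e_u=\eta(u,X_u)$, and let $\bar e_i$ be the average of $e$ over $I_i$. Coupling through the driving Brownian motion and using It\^o's isometry, we get
\[
\sum_ih_i\W^2(\nu_i,\gamma_{\bar e_i})\le2\sum_i\int_{I_i}\tilde\E|\eta(u,Y^i_u)-e_u|^2\,du+2\|e-\bar e^\Pi\|_2^2 .
\]
The last term tends to zero because $e\in L^2(dt)$. For fixed $u$ and $I_i\ni u$, the variable $Y^i_u$ converges in law to the constant $X_u$ and has bounded fourth moments. So the first integrand tends to zero boundedly. With \eqref{eq:gauss} this proves the second claim for $p=2$. The other values of $p$ follow because the integrands are uniformly bounded.
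\end{proof}

The laws $\mu_i$ cannot be localized by stopping $X$, since conditional laws also depend on the paths that were stopped. The next lemma is our substitute.

\begin{lemma}\label{lem:weak}
For $\lambda\ge1$ let $\tau=\inf\{i\ge0:\E[|X_1|\,|\,\G_i]>\lambda\}$. Then $\Q(\tau<\infty)\le C/\lambda$, we have $b_i\le2\lambda$ for $i\le\tau$, and
\begin{equation}\label{eq:weak}
\E\sum_{i\le\tau}\big(|\Delta_iX|^2\wedge\lambda|\Delta_iX|\big)\le C\lambda,\qquad\E\sum_{i\le\tau}b_i^2\le C\lambda .
\end{equation}
Here $C$ depends only on $\E|X_1|$.
\end{lemma}

\begin{proof}
The first claim is Doob's inequality. For $i\le\tau$, both $|X_{t_{i-1}}|$ and $\E[|X_{t_i}|\,|\,\G_{i-1}]$ are at most $\lambda$, so $b_i\le2\lambda$.

The function $\varphi_\lambda(x)=\sqrt{\lambda^2+|x|^2}-\lambda$ is convex and Lipschitz, and its Hessian is at least $c/\lambda$ on $\{|x|\le2\lambda\}$. The remainder $R(x,y)=\varphi_\lambda(x+y)-\varphi_\lambda(x)-\nabla\varphi_\lambda(x)\cdot y$ is nonnegative, convex in $y$, and zero at $y=0$. Hence $R(x,y)\ge c\,(|y|^2\wedge\lambda|y|)/\lambda$ for $|x|\le\lambda$ and all $y$. The first bound in \eqref{eq:weak} now follows from
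\[
\E\sum_iR(X_{t_{i-1}},\Delta_iX)=\E\varphi_\lambda(X_1)\le\E|X_1| .
\]
Splitting $b_i$ according to whether $|\Delta_iX|\le\lambda$, we find $b_i^2\le4\E[|\Delta_iX|^2\wedge\lambda|\Delta_iX|\,|\,\G_{i-1}]$ for $i\le\tau$. This gives the second bound.
\end{proof}

Realized increments, in contrast, can be localized in the usual way.

\begin{lemma}\label{lem:realized}
Let $1<p<2$ and $|\Pi_n|\le2^{-n}$. Let $M^n$ be continuous local martingales in $\R^d$ with $\sup_n\tr\langle M^n\rangle_1<\infty$ a.s. Then, with sums taken over $\Pi_n$ and with $C_p$ the Burkholder--Davis--Gundy (BDG) constant,
\[
\limsup_n\sum_ih_i^{1-p/2}\Big(|\Delta_iM^n|^p-C_p\big(\Delta_i\tr\langle M^n\rangle\big)^{p/2}\Big)\le0\quad\text{a.s.}
\]
\end{lemma}

\begin{proof}
By stopping we may assume that $\tr\langle M^n\rangle_1\le L$ for all $n$. Let $U_i$ be the expression in the large brackets, and let $r=2/p\in(1,2)$. Then $\E[U_i|\F_{t_{i-1}}]\le0$ and $\sum_i\E|U_i|^r\le CL$. Martingale differences $d_i$ satisfy $\E|\sum d_i|^r\le2\sum\E|d_i|^r$ by \cite{vBE65}. Therefore
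\[
\E\Big|\sum_ih_i^{1-p/2}\big(U_i-\E[U_i|\F_{t_{i-1}}]\big)\Big|^r\le CL\,2^{-n(r-1)} ,
\]
which is summable in $n$.
\end{proof}

We come to the central approximation result. Its proof uses Kantorovich--Rubinstein duality to pass from conditional laws to realized increments.

\begin{proposition}\label{prop:gauss}
Let $\Q\in\M$, $0<p<2$ and $|\Pi_n|\le2^{-n}$. Then
\[
\int_0^1\W^p\big(\mu^{\Pi_n}_t,\gamma_{\sigma_t}\big)\,dt\to0\quad\text{a.s.}
\]
\end{proposition}

\begin{proof}
It is enough to treat $1<p<2$.

\emph{Step 1: Duality.} There is a predictable set $H$ with Lebesgue-null sections that carries $dA^s$. Put $X^s=\int\one_H\,dX$. After adjoining an independent Brownian motion, we can write $X=\int\sigma\,dB+X^s$, where $B$ is a Brownian motion in the enlarged filtration and $\langle X^s,B\rangle=0$.

Let $s:[0,1]\times\Omega\to\R^{d\times d}$ be bounded and continuous, with $s(t,\omega)=s(t,\omega_{\cdot\wedge t})$. Put $s_i=s(t_{i-1},\hat X)$, where $\hat X$ is the linear interpolation of $X$ along $\Pi_n$. Then $s_i$ is $\G_{i-1}$-measurable, and $s^{\Pi_n}_t\to s(t,X)$ boundedly. Write
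\[
Z_i=\Delta_iX/\sqrt{h_i},\qquad\xi_i=\Delta_iB/\sqrt{h_i},\qquad w_i=\W(\mu_i,\gamma_{s_i}).
\]
Fix a sequence of $1$-Lipschitz functions vanishing at the origin, which contains the zero function and is dense among such functions for locally uniform convergence. Let $f_i$ be its first member with $\mu_i(f_i)-\gamma_{s_i}(f_i)\ge w_i/2$. This choice is $\G_{i-1}$-measurable, and
\begin{equation}\label{eq:dual}
\frac12\sum_ih_iw_i^p\le\sum_ih_iw_i^{p-1}|Z_i-s_i\xi_i|+T_n+T_n',
\end{equation}
where
\[
T_n=\sum_ih_iw_i^{p-1}\big(\mu_i(f_i)-f_i(Z_i)\big),\qquad T'_n=\sum_ih_iw_i^{p-1}\big(f_i(s_i\xi_i)-\gamma_{s_i}(f_i)\big).
\]

\emph{Step 2: The errors vanish.} In this step constants may depend on $s$. Take $\tau$ from Lemma~\ref{lem:weak} with $\lambda=n^2$. By Borel--Cantelli, a.s.\ $\tau=\infty$ for all large $n$. So we may restrict the sums $T_n$ and $T_n'$ to $i\le\tau$. For such $i$ we have $w_i\le C\lambda/\sqrt{h_i}$, and hence
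\[
\sqrt{h_i}\,w_i^{p-1}\le\delta_n:=Cn^{2(p-1)}2^{-n(1-p/2)} .
\]
The terms of $T'_n$ are martingale differences in the enlarged filtration, so $\E|T_n'|^2\le C\delta_n^2\sum_ih_i=C\delta_n^2$. Next,
\[
T_n=\sum_{i\le\tau}\sqrt{h_i}\,w_i^{p-1}\big(\E[V_i|\G_{i-1}]-V_i\big),
\]
where $V_i=\sqrt{h_i}f_i(Z_i)$ is $\G_i$-measurable and $|V_i|\le|\Delta_iX|$. Split $V_i$ according to whether $|\Delta_iX|\le\lambda$. Estimate the first of the resulting martingales in $L^2$ and the second term by term in $L^1$. By \eqref{eq:weak} this gives $\E|T_n|\le C\delta_n(\sqrt\lambda+1)$. Both bounds are summable, so $T_n\to0$ and $T_n'\to0$ a.s.

\emph{Step 3: Conclusion.} From now on constants do not depend on $s$. The local martingale $M^n=X-\int s^{\Pi_n}dB$ satisfies
\[
\Delta_iM^n=\sqrt{h_i}(Z_i-s_i\xi_i),\qquad d\tr\langle M^n\rangle_t=|\sigma_t-s^{\Pi_n}_t|^2dt+dA^s_t .
\]
Apply Young's inequality in \eqref{eq:dual}, then Lemma~\ref{lem:realized} and Jensen's inequality. We obtain
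\begin{align*}
\limsup_n\sum_ih_iw_i^p&\le C\limsup_n\sum_ih_i^{1-p/2}|\Delta_iM^n|^p\\
&\le C\|\sigma-s(\cdot,X)\|_2^p+C\limsup_n\sum_ih_i(\Delta_iA^s/h_i)^{p/2}.
\end{align*}
The step functions $\Delta_iA^s/h_i$ are bounded in $L^1(dt)$ and tend to zero a.e.\ by Lebesgue's differentiation theorem. As $p/2<1$, the last term vanishes. By \eqref{eq:gauss},
\[
\limsup_n\big\|\W(\mu^{\Pi_n},\gamma_\sigma)\big\|_p\le C\|\sigma-s(\cdot,X)\|_2\quad\text{a.s.}
\]
Finally, $\|\sigma\|_2<\infty$ a.s., and $\sigma$ agrees $\bar\Q$-a.e.\ with a Borel function of $(t,X_{\cdot\wedge t})$. Truncate this function and approximate it by bounded continuous functions, in $L^2$ of the law of $(t,X_{\cdot\wedge t})$. This makes the right-hand side arbitrarily small in probability.
\end{proof}

\subsection{Passing to the limit}

Let $\mathcal P_\Pi$ be the $\sigma$-field on $(0,1]\times\Omega$ generated by the sets $I_i\times G$ with $G\in\G_{i-1}$. On $I_i$ we have $\bar\E[f|\mathcal P_\Pi]=h_i^{-1}\E[\int_{I_i}f_t\,dt\,|\,\G_{i-1}]$. The dyadic $\sigma$-fields $\mathcal P_n$ increase with $n$.

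\begin{proof}[Proof of Theorem~\ref{thm:main}(1), (2), and of (3) for $p>2$]
\emph{Step 1: Reduction to uniform integrability.} By Lemma~\ref{lem:ref} and Proposition~\ref{prop:gauss}, whenever $|\Pi_n|\le2^{-n}$ we have a.s.
\begin{equation}\label{eq:conv}
\W(\mu^{\Pi_n}_t,\nu^{\Pi_n}_t)\to\W(\gamma_{\sigma_t},\gamma_{\eta(t,X_t)})\quad\text{in }L^r(dt)\text{ for all }r<2 .
\end{equation}
This proves the almost sure statement in (1). Passing to subsequences, we see that the convergence in \eqref{eq:conv} holds in $\bar\Q$-measure as $|\Pi|\to0$. Moreover,
\begin{equation}\label{eq:dom}
\W(\mu^\Pi_t,\nu^\Pi_t)\le g^\Pi_t+C(1+X^*).
\end{equation}
Thus $S^\Pi_p\to S_p$ in $L^1(\Q)$ as soon as $X^*\in L^p$ and the family $(g^\Pi)^p$ is uniformly integrable under $\bar\Q$.

\emph{Step 2: $p<1$.} Doob's weak inequality gives $X^*\in L^p$. Lemma~\ref{lem:weak} gives $\Q(\|g^\Pi\|_2>\lambda)\le C/\lambda$ for $\lambda\geq1$. So $\bar\E[(g^\Pi)^r]\le\E\|g^\Pi\|_2^r\le C$ for any fixed $r\in(p,1)$, and uniform integrability follows.

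\emph{Step 3: $1\le p<2$.} Here $X^*\in L^p$ by BDG. Let $f_t$ be the supremum of $((A_v-A_u)/(v-u))^{1/2}$ over $u<t<v$. By the Hardy--Littlewood inequality, the set $\{t:f_t>x\}$ has length at most $CA_1/x^2$. Hence $\|f\|_p^p\le CA_1^{p/2}$ and $f\in L^p(\bar\Q)$. The conditional BDG inequality gives, on $I_i$,
\[
g^\Pi\le C\,\E\big[(\Delta_iA/h_i)^{1/2}\,\big|\,\G_{i-1}\big]\le C\,\bar\E[f|\mathcal P_\Pi].
\]
So $(g^\Pi)^p\le C\bar\E[f^p|\mathcal P_\Pi]$, and this family is uniformly integrable.

\emph{Step 4: $p\ge2$.} If $\E[S_p]=\infty$, Fatou's lemma gives $\E[S^\Pi_p]\to\infty$. Suppose that $\E[S_p]<\infty$. By \eqref{eq:gauss},
\[
|\sigma_t|\le C\big(\W(\gamma_{\sigma_t},\gamma_{\eta(t,X_t)})+1+|X_t|\big).
\]
Let $\tau_R$ be the exit time of $X$ from the ball of radius $R$, and put $m(t)=\E\sup_{u\le t\wedge\tau_R}|X_u|^p$. By BDG and Jensen, $m(t)\le C(1+\E[S_p])+C\int_0^tm(u)\,du$. Gronwall's lemma yields $X^*\in L^p$, and so $\sigma\in L^p(\bar\Q)$.

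Conversely, if $\sigma\in L^p(\bar\Q)$, then $X^*\in L^p$ and $\E[S_p]<\infty$. In this case
\begin{equation}\label{eq:g2}
(g^\Pi)^2\le\bar\E\big[|\sigma|^2\,\big|\,\mathcal P_\Pi\big],
\end{equation}
so $(g^\Pi)^p$ is uniformly integrable. This proves (2).

If $p>2$ and $\sigma\in L^p(\bar\Q)$, then \eqref{eq:g2} and Doob's inequality in $L^{p/2}$ give $\sup_ng^n\in L^p(\bar\Q)$. By \eqref{eq:conv} and \eqref{eq:dom}, dominated convergence in $t$ applies for almost every path. This proves (3) for $p>2$.
\end{proof}

\section{The critical case $p=2$}\label{sec:critical}

For $p=2$ the last argument would require $\sigma\in L^2\log L$. To reach \eqref{eq:loglog} we compare $b_i$ with $|\Delta_iX|$, and then $|\Delta_iX|^2$ with $\Delta_iA$, by two exponential inequalities.

\begin{proof}[Proof of Theorem~\ref{thm:main}(3) for $p=2$]
By \eqref{eq:conv} and \eqref{eq:dom}, it suffices to show that a.s.\ the sequence $(g^n)^2$ is uniformly integrable on $[0,1]$. At level $n$ put $v_i=\E[|\Delta_iX|^2|\G_{i-1}]=\E[\Delta_iA|\G_{i-1}]$.

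\emph{Step 1: The increments are small.} We claim that
\begin{equation}\label{eq:small}
(\log n)\max_i\,(\Delta_iA+v_i)\to0\quad\text{a.s.}
\end{equation}
Let $\Psi$ be the integrand in \eqref{eq:loglog}. For $n\ge2$ we have $|\sigma|^2\le2^{n/2}+C\Psi/\log n$, so
\[
\Delta_iA\le2^{-n/2}+\frac C{\log n}\int_{I_i}\Psi_t\,dt .
\]
This settles the term $\Delta_iA$. For $v_i$ it remains to prove that $\sup_t2^{-n}\bar\E[\Psi|\mathcal P_n]\to0$ a.s.

Fix $\eps>0$ and consider the $(\mathcal P_n)$-stopping time $\rho_k=\inf\{n\ge k:\bar\E[\Psi|\mathcal P_n]>\eps2^n\}$. If $\rho_k(\cdot,\omega)$ has a finite minimum $n$, then it equals $n$ on an interval of length $2^{-n}$. Therefore
\[
\Q\big(\rho_k(t,\cdot)<\infty\text{ for some }t\big)\le\bar\E\big[2^{\rho_k}\one_{\{\rho_k<\infty\}}\big]\le\eps^{-1}\bar\E\big[\Psi\one_{\{\rho_k<\infty\}}\big].
\]
The second inequality also shows that $\bar\Q(\rho_k<\infty)\le2^{-k}\eps^{-1}\bar\E[\Psi]$. So the right-hand side tends to zero as $k\to\infty$, and \eqref{eq:small} follows.

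\emph{Step 2: From conditional to realized increments.} Fix $R,\eps>0$. Put $\beta=\eps/\log n$, $J=\{i:g_i>R\}$ and $J'=\{i\in J:v_i\le\beta\}$. The events $\{i\in J\}$ and $\{i\in J'\}$ belong to $\G_{i-1}$. Since $e^{-x}\le1-x+x^2/2$ for $x\ge0$, for $i\in J'$ we have
\[
\E\big[e^{-b_i|\Delta_iX|/\beta}\,\big|\,\G_{i-1}\big]\le1-\frac{b_i^2}\beta+\frac{b_i^2v_i}{2\beta^2}\le e^{-b_i^2/(2\beta)} .
\]
By Markov's inequality, $\sum_{i\in J'}(b_i^2/2-b_i|\Delta_iX|)$ exceeds $2\eps$ with probability at most $n^{-2}$. By \eqref{eq:small}, $J'=J$ for large $n$. Using Borel--Cantelli and $bx\le b^2/4+x^2$, we get that a.s., for all large $n$,
\begin{equation}\label{eq:first}
\sum_{i\in J}b_i^2\le4\sum_{i\in J}|\Delta_iX|^2+8\eps .
\end{equation}

\emph{Step 3: From realized increments to quadratic variation.} Let $M$ be a coordinate of $X$, and let $a_i=\Delta_i\langle M\rangle$. For every $y\in\R$ we have $\E[\exp(y\Delta_iM-y^2a_i/2)\,|\,\F_{t_{i-1}}]\le1$. Integrate in $y$ against $\mathcal N(0,1/\beta)$ and use $(1+x)^{-1/2}\ge e^{-x/2}$. This gives
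\[
\E\Big[\exp\Big(\frac{(\Delta_iM)^2}{2(\beta+a_i)}-\frac{a_i}{2\beta}\Big)\,\Big|\,\F_{t_{i-1}}\Big]\le1 .
\]
As in Step 2, a.s.\ for all large $n$ the sum of these exponents over $i\in J$ is at most $2\log n$, and all $a_i$ are at most $\beta$. Summing over the coordinates,
\begin{equation}\label{eq:second}
\sum_{i\in J}|\Delta_iX|^2\le2\sum_{i\in J}\Delta_iA+8d\eps .
\end{equation}

By Proposition~\ref{prop:gauss}, a.s.\ $g^n$ converges in Lebesgue measure to $\W(\gamma_\sigma,\delta_0)\le|\sigma|$. Combining \eqref{eq:first} with \eqref{eq:second} and letting $\eps\to0$, we conclude that a.s.
\[
\limsup_n\int_{\{g^n>R\}}(g^n_t)^2\,dt\le8\limsup_n\int_{\{g^n>R\}}|\sigma_t|^2\,dt\le8\int_{\{|\sigma|\ge R\}}|\sigma_t|^2\,dt .
\]
Letting $R\to\infty$ along the integers finishes the proof.
\end{proof}

\section{Absolute continuity of the quadratic variation}

A bound on $\E[S^n_p]$ controls conditional first moments of the increments. At a single level this says little about $p$-th moments, because of rare large increments. We show that, for continuous paths, the bounds at all finer levels together do control the $p$-th moments.

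\begin{lemma}\label{lem:rec}
Let $p>2$, $\theta=1/(p(p-1))$, and $Y_t=f(X_t)$ with $f\in C^2_c(\R^d)$. At level $n$ put
\[
V_n=\E\sum_i|\Delta_iY|^p,\qquad D_n=\E\sum_i\E\big[|\Delta_iY|\,\big|\,\G_{i-1}\big]^p .
\]
Then $V_n^\theta\le C\sum_{k>n}D_k^\theta$, where $C$ depends only on $p$.
\end{lemma}

\begin{proof}
\emph{Step 1: $V_n\to0$.} It\^o's formula for $\sqrt{1+|x|^2}$, localization and $\E|X_1|<\infty$ show that $\E\int_0^1\one_{\{|X_t|\le R\}}dA_t<\infty$ for all $R$. Hence $Y=M+L$, where $M$ is a square integrable martingale and $L$ has integrable variation. We have
\[
\sum_i|\Delta_iY|^2\le\sum_i|\Delta_iM|^2+4\|f\|_\infty\sum_i|\Delta_iL| .
\]
The right-hand side is uniformly integrable, since $\sum_i|\Delta_iM|^2\to\langle M\rangle_1$ in $L^1$. Also $\max_i|\Delta_iY|^{p-2}\to0$ boundedly. Thus $V_n\to0$.

\emph{Step 2: A recursion.} At level $n$ write $x_j=|\Delta_{2j-1}Y|$ and $y_j=|\Delta_{2j}Y|$. Then
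\[
V_{n-1}\le\E\sum_j(x_j+y_j)^p\le V_n+C\,\E\sum_j\big(x_j^{p-1}y_j+x_jy_j^{p-1}\big).
\]
The variable $x_j$ is $\G_{2j-1}$-measurable, so conditioning and H\"older's inequality give
\[
\E\sum_jx_j^{p-1}y_j\le V_n^{1-1/p}D_n^{1/p} .
\]
As $D_n\le V_n$, this is at most $V_n^{1-\theta}D_n^\theta$. For the other mixed term, write
\[
xy^{p-1}=(x^{p-1}y)^{\frac1{p-1}}(y^p)^{\frac{p-2}{p-1}}
\]
and use H\"older's inequality again:
\[
\E\sum_jx_jy_j^{p-1}\le\big(V_n^{1-1/p}D_n^{1/p}\big)^{\frac1{p-1}}V_n^{\frac{p-2}{p-1}}=V_n^{1-\theta}D_n^\theta .
\]
So $V_{n-1}\le V_n+CV_n^{1-\theta}D_n^\theta$. Since $(1+x)^\theta\le1+x$, this implies $V_{n-1}^\theta\le V_n^\theta+CD_n^\theta$. Iterate and use Step 1.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(4)]
Suppose that $\USW_p(\Q\|\PP)<\infty$, and let $Y=f(X)$ be as in Lemma~\ref{lem:rec}. Put $h=2^{-n}$. Since $\eta$ is bounded on the support of $f$, It\^o's formula gives $\int|f(y)-f(x)|\,P_{t,t+h}(x,dy)\le C\sqrt h$, uniformly in $t$ and $x$. The integrand is Lipschitz in $y$, so
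\[
\E\big[|\Delta_iY|\,\big|\,\G_{i-1}\big]\le C\sqrt h\,\big(1+\W(\mu_i,\nu_i)\big).
\]
Thus $D_n\le C2^{-n(p/2-1)}$ for large $n$. By Lemma~\ref{lem:rec}, the same bound holds for $V_n$.

Let $\rho^n$ be the step function equal to $|\Delta_iY|^2/h$ on $I_i$. We have shown that $\E\int_0^1(\rho^n_t)^{p/2}dt\le C$. Along a deterministic subsequence, the measures $\rho^n_t\,dt$ converge weakly to $d\langle Y\rangle$ a.s. By Fatou's lemma, for almost every path a further subsequence is bounded in $L^{p/2}(dt)$. As $p/2>1$, the limit $d\langle Y\rangle$ is absolutely continuous.

Choose $f$ equal to the $j$-th coordinate on the ball of radius $R$. Then $\langle Y\rangle=\langle X^j\rangle$ on $\{X^*<R\}$. Since $j$ and $R$ are arbitrary, $\Q\in\Mac$.
\end{proof}

\section{Verification of sharpness}\label{sec:sharp}

\begin{theorem}\label{thm:sharp}
Let $d=1$ and $\PP=\mathbb W$, and let $\Phi:[0,\infty)\to[0,\infty)$ be nondecreasing.
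\begin{enumerate}
\item Let $1\le p<2$ and $\Phi(x)=o(x^p)$ as $x\to\infty$. There is $\Q\in\Mac$ with $\E[\Phi(A_1^{1/2})]<\infty$ and $\E[S_p]<\infty$, but $\SW_p(\Q\|\mathbb W)=\infty$.
\item Let $p>2$ and $\Phi(x)=o(x^p)$, or let $p=2$ and $\Phi(x)=o(x^2\log\log x)$. There is $\Q\in\Mac$ with $\bar\E[\sigma^2+\Phi(\sigma)]<\infty$ such that $S_p<\infty=\limsup_nS^n_p$ a.s.
\item There is $\Q\in\M\setminus\Mac$ with $A_1=2$ a.s.\ and $\SW_p(\Q\|\mathbb W)=0$ for all $p>0$. Moreover, on the set of $\Q\in\M$ with $A_1=2$ a.s., neither $\SW_p(\Q\|\mathbb W)$ for $p\ge2$ nor $\USW_2(\Q\|\mathbb W)$ has the form $\E_\Q[F]$ with a Borel function $F:\Omega\to[0,\infty]$.
\end{enumerate}
\end{theorem}

The quadratic variation has a pathwise version \cite{Ka95}, so (3) also excludes formulas in which $F$ depends on $\langle X\rangle$. Parts (1) and (2) say that the growth functions in Theorem~\ref{thm:main} are optimal. They do not say that the conditions are necessary for each individual law.

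Here $\nu_i=\gamma_1$, so $\W(\mu_i,\nu_i)\ge g_i-1$. For (1) and (2) it is thus enough to make $\|g^n\|_p$ large. Our building block is the Bass martingale $K_u=\E[\operatorname{sign}(B_1)|B_u]$, $u\in[0,1]$. It runs from $0$ to $\pm1$, and $K_u$ has no atoms for $0<u<1$. Its volatility is
\[
\kappa_u=\sqrt{\frac{2}{\pi(1-u)}}\,\exp\Big(-\frac{B_u^2}{2(1-u)}\Big),
\]
so $\E[\kappa_u^{5/2}]\le C(1-u)^{-3/4}$ is integrable in $u$. A \emph{bet of size $a$} on a time interval is an independent copy of $aK$, with time rescaled linearly to that interval. It is \emph{won} if it ends at $a$.

\subsection{Convergence of the expectations}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(1)]
For $m\geq1$, let $M^m$ make successive bets of sizes $1,2,4,\dots$, stopping after the first loss or after $2^m$ rounds. Then $M^m\ge-1$, so $\E|M^m_t|\le2$. The gain in each round has expected absolute value $1$. The square root $\zeta_m$ of the total quadratic variation of $M^m$ is in $L^2$, and its law does not depend on the timing of the bets. By dominated convergence we can choose $a_m\ge2$ with $\E[\Phi(1+a_m\zeta_m)]\le a_m^p$. Put $q_m=m^{-2}a_m^{-p}$, so that $\sum_mq_m<1$.

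Let $X$ be a Brownian motion on $[0,1/2]$, and choose disjoint events $E_m\in\sigma(X_{1/2})$ of probability $q_m$. On $E_m$, continue with $X_{1/2}+a_mM^m$. Round $j$ starts at time $1/2+(j-1)2^{-m-1}$ and lasts for a time $\ell_m\le2^{-m-1}$. Outside $\bigcup_mE_m$, let $X$ stay constant after time $1/2$.

Since $\sum_mq_ma_m<\infty$, the process $X$ is a martingale. Also $\E[\Phi(A_1^{1/2})]\le\Phi(1)+\sum_mm^{-2}$. By H\"older's inequality,
\[
\E\int_{1/2}^1\sigma_t^p\,dt\le\sum_mm^{-2}(2^m\ell_m)^{1-p/2}\,\E[\zeta_m^p],
\]
which is finite if the $\ell_m$ are small enough. Then $\E[S_p]<\infty$.

At level $n=m+1$, each grid interval in $[1/2,1]$ contains one round, and $E_m$ is known at its left end. Hence $\E[\int_{1/2}^1g^n_t\,dt\,|\,E_m]=2^{-n/2}2^ma_m$. By Jensen's inequality,
\[
\E\|g^n\|_p^p\ge q_m\big(2^{n/2-1}a_m\big)^p=(n-1)^{-2}\,2^{p(n/2-1)}\to\infty .\qedhere
\]
\end{proof}

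\subsection{Almost sure convergence}

Put $u_m=1-2^{-m}$ for $m\ge1$.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(2) for $p>2$]
Let $E_m$ be independent events of probability $2^{-m}$, independent of a Brownian motion $B$. Set $X=\int\sigma\,dB$ with
\[
\sigma=\sum_ms_m\one_{E_m}\one_{(u_m,u_m+2^{-n_m}]},\qquad s_m=2^m(m2^{n_m})^{1/p}.
\]
Choose $n_m>m$ so large that $2^{-n_m}(s_m^2+\Phi(s_m))\le1$. Then $\bar\E[\sigma^2+\Phi(\sigma)]<\infty$. Only finitely many $E_m$ occur, so $S_p<\infty$ a.s. On the other hand, $E_m$ is independent of the path up to time $u_m$. Thus $g^{n_m}=\sqrt{2/\pi}\,2^{-m}s_m$ on $(u_m,u_m+2^{-n_m}]$, and $\|g^{n_m}\|_p^p\ge(2/\pi)^{p/2}m$.
\end{proof}

For $p=2$ we let a single burst of volatility be wrongly expected many times. A bisection over the levels ensures that all these false predictions are counted at one level.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(2) for $p=2$]
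\emph{Step 1: Construction.} We define $X$ by independent blocks on the intervals $[u_m,u_{m+1}]$. Block $m$ depends on an integer $k=k_m\ge m2^m$ and a number $\alpha_m>0$, and it has $k$ stages. Before stage $j$ we are given a dyadic interval $[u,u+2^{-l}]$ of level $l$, and we associate with it the window of levels
\[
\{l,\dots,l+2^{k-j+2}-2\},\qquad\text{with midpoint } c=l+2^{k-j+1}-1 .
\]
The first interval is $[u_m,u_{m+1}]$, of level $m+1$. In stage $j$, the process makes a bet of size $\alpha_m2^{-j}$ on $[u,u+2^{-c-1}]$.
\begin{itemize}
\item If the bet is won, the next interval is $[u+2^{-c-1},u+2^{-c}]$. The next window consists of the levels of the current window above $c$.
\item If it is lost, the next interval is the right half of the current one. The next window is $\{l+1,\dots,c\}$.
\end{itemize}
After $k$ stages the window consists of a single level $n^*$, which is the level of the final interval, and $m<n^*\le2^{k+2}$. On the final interval, $X$ moves as an independent Brownian motion with constant volatility and total variance $m/k$. At all other times $X$ is constant.

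\emph{Step 2: Integrability.} The function $\phi(T)=\sup_{1\le x\le T}\Phi(x)/x^2$ is $o(\log\log T)$. On the final interval of block $m$ we have $\sigma\le T_k:=2^{2^{k+1}}$, and so $\Phi(\sigma)\le\Phi(1)+\phi(T_k)\sigma^2$. Since $\phi(T_k)=o(k)$, we can choose $k_m$ such that $\phi(T_{k_m})\,m/k_m\le2^{-m}$. Then we choose $\alpha_m$ so small that the bets of block $m$ contribute at most $2^{-m}$ to $\bar\E[\sigma^{5/2}]$. As $x^2+\Phi(x)\le C(1+x^{5/2})$ and $\sum_m m/k_m<\infty$, we obtain $\bar\E[\sigma^2+\Phi(\sigma)]<\infty$. In particular, $X$ extends to a square integrable continuous martingale on $[0,1]$, and $S_2<\infty$ a.s.

\emph{Step 3: The lower bound.} Fix outcomes $e_1,\dots,e_{j-1}\in\{\pm1\}$ for the first $j-1$ bets of block $m$. They determine $u$, $l$ and $c$. Up to a null set, the event $E$ that these outcomes occur is
\[
\Big\{X_u-X_{u_m}=\alpha_m\sum_{r<j}e_r2^{-r}\Big\}.
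\]
Indeed, distinct finite sequences of signs give distinct sums. Moreover, $X_u-X_{u_m}$ has no atoms on the event that, at time $u$, a bet is in progress or the final Brownian motion has already moved.

Let $l\le n\le c$. Then $u_m$ and $u$ are grid points of level $n$, say $u=t_{i-1}$, and so $E\in\G_{i-1}$ up to a null set. Given the path up to time $u$, on $E$ the $j$-th bet is won with probability $1/2$. In that case all further movement of the block takes place in $[u,u+2^{-c}]\subseteq[t_{i-1},t_i]$. The increment $\Delta_iX$ is then a sum of gains from bets and an independent $\mathcal N(0,m/k)$ variable. Hence
\[
b_i\ge\tfrac12\sqrt{2m/(\pi k)}\quad\text{a.s.\ on }E .
\]

If stage $j$ is lost, then $l\le n^*\le c$, because the windows are nested. Different stages have different starting times $u$. So each lost stage contributes at least $m/(2\pi k)$ to $\|g^{n^*}\|_2^2=\sum_ib_i^2$. With probability at least $1/2$, independently in $m$, at least $k/2$ stages are lost. Therefore a.s.\ $\|g^{n^*}\|_2^2\ge m/(4\pi)$ for infinitely many $m$.
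\end{proof}

\subsection{Singular quadratic variation}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(3)]
\emph{Step 1: A random Cantor clock.} Let $U$ have tail $\exp(-x/(1-x))$ on $(0,1)$. Its density is bounded, its hazard rate is $(1-x)^{-2}$, and $(1-U)^{-1}$ has moments of all orders. Let $N_0=0$, let $N_k=(2k)!$ for $k\ge1$, and put $\ell_k=2^{-N_k}$.

Generation $0$ consists of $[0,1]$. Each interval $[u,u+\ell_k]$ of generation $k$ has two children of length $\ell_{k+1}$. Their left endpoints are $u+U\ell_k/4$ and $u+\ell_k/2+U'\ell_k/4$, with fresh independent copies $U,U'$. Let $\Lambda$ be the distribution function of the measure that gives mass $2^{-k}$ to each interval of generation $k$. It is continuous and singular. Let $\Q$ be the law of $X_t=B_t+B'_{\Lambda_t}$, where $B,B'$ are Brownian motions and $B,B',\Lambda$ are independent. Then $\Q\in\M\setminus\Mac$ and $A_1=2$.

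\emph{Step 2: The clock is invisible between generations.} Fix $k$, a level $n$ and a grid point $t=t_{i-1}$, and put $h=2^{-n}$. Coupling $\Delta_iX$ with $\Delta_iB$ gives
\[
\W(\mu_i,\gamma_1)\le h^{-1/2}\,\E\big[\one_{\{\Delta_i\Lambda>0\}}\,\big|\,\G_{i-1}\big].
\]
Let $T_j$, $1\le j\le2^{k+1}$, be the left endpoints of generation $k+1$, and let $U_j$ be the copy of $U$ that places $T_j$ within its parent. If $\Delta_i\Lambda>0$, then some $T_j$ lies in $[t-\ell_{k+1},t]$ or in $(t,t+h]$. The first alternative has probability at most $C2^k\ell_{k+1}/\ell_k$.

For the second, let $\mathcal H^j$ be generated by $B$, $B'$ and all copies of $U$ except $U_j$. On $\{T_j\ge t\}$ the path of $X$ up to time $t$ does not involve $U_j$, so $\G_{i-1}\subseteq\mathcal H^j\vee\sigma(T_j\wedge t)$. Given $\mathcal H^j$, the hazard rate of $T_j$ up to time $T_j$ is at most $R_j=4\ell_k^{-1}(1-U_j)^{-2}$. Conditioning first on the larger $\sigma$-field, we get
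\[
\E\big[\one_{\{t<T_j\le t+h\}}\,\big|\,\G_{i-1}\big]\le h\,\E[R_j|\G_{i-1}] .
\]
Since $2^k/\ell_k\le2^{2N_k}$, it follows for $p\ge1$ that
\begin{equation}\label{eq:cantor}
\E[S^n_p]\le C_p\,2^{2pN_k}\big(2^{-np/2}+2^{np/2-N_{k+1}}\big).
\end{equation}
Taking $n=5N_k$ shows that $\SW_p(\Q\|\mathbb W)=0$. The case $p<1$ follows by Jensen's inequality.

\emph{Step 3: There is no formula.} Let $\Q^\Lambda$ be the conditional law of $X$ given $\Lambda$. Under $\Q^\Lambda$ the increments are independent Gaussians, so
\[
S^n_2=\frac2\pi\sum_i\big(\sqrt{h+\Delta_i\Lambda}-\sqrt h\big)^2 .
\]
The $i$-th square lies between $\Delta_i\Lambda-2\sqrt{h\Delta_i\Lambda}$ and $\Delta_i\Lambda$, and $\sum_i\sqrt{h\Delta_i\Lambda}\to0$ by singularity. Thus $S^n_2\le2/\pi$ and $S^n_2\to2/\pi$ under $\Q^\Lambda$. The step functions $\W(\mu^n,\gamma_1)$ tend to zero a.e., so their $L^p$ norms must tend to infinity for $p>2$. Hence $\SW_p(\Q^\Lambda\|\mathbb W)\ge2/\pi$ for all $p\ge2$, while the mixture $\Q$ of these laws has divergence zero. This excludes a representation $\SW_p(\Q\|\mathbb W)=\E_\Q[F]$.

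Finally, let $\Q'$ be constructed in the same way from $N'_k=(2k+1)!$, $k\geq1$. By \eqref{eq:cantor}, if $5\,j!\le n\le(j+2)!-5\,j!$, then $\E[S^n_2]\le C2^{-j!}$ under $\Q$ for even $j$ and under $\Q'$ for odd $j$. These ranges cover all large $n$. The quantity $\E[S^n_2]$ is convex under mixtures of laws, by conditional Jensen and the convexity of $\W^2(\cdot,\gamma_1)$; compare \cite[Remark 2.3]{BZ}. It is therefore at most $2/\pi$ under both $\Q$ and $\Q'$, and
\[
\USW_2\big(\tfrac12(\Q+\Q')\,\big\|\,\mathbb W\big)\le1/\pi .
\]
But $\frac12(\Q+\Q')$ is a mixture of laws for which $\USW_2=2/\pi$. So $\USW_2$ has no such representation either.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BB24} J.~Backhoff and E.~K.~Bellotto. Multidimensional specific relative entropy between continuous martingales. arXiv:2411.11408, 2024.

\bibitem{BZ26} J.~Backhoff and X.~Zhang. Reciprocal specific relative entropy between continuous martingales. arXiv:2602.14776, 2026.

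\bibitem{BU23} J.~Backhoff-Veraguas and C.~Unterberger. On the specific relative entropy between martingale diffusions on the line. \emph{Electron. Commun. Probab.}, 28, 2023.

\bibitem{BZ} J.~Backhoff-Veraguas and X.~Zhang. Specific Wasserstein divergence between continuous martingales. \emph{Math. Oper. Res.}, 2026, doi:10.1287/moor.2025.0896. Numbering as in arXiv:2404.19672.

\bibitem{vBE65} B.~von Bahr and C.-G.~Esseen. Inequalities for the $r$th absolute moment of a sum of random variables, $1\le r\le2$. \emph{Ann. Math. Statist.}, 36:299--303, 1965.

\bibitem{BDRZ} F.~Buet-Golfouse, A.~Despr\'es, Z.~Ren, and X.~Zhang. Generalized specific entropy on Wiener space with application to martingale optimal transport. arXiv:2605.22445, 2026.

\bibitem{Bu73} D.~L.~Burkholder. Distribution function inequalities for martingales. \emph{Ann. Probab.}, 1:19--42, 1973.

\bibitem{dlP04} V.~H.~de la Pe\~na, M.~J.~Klass, and T.~L.~Lai. Self-normalized processes: exponential inequalities, moment bounds and iterated logarithm laws. \emph{Ann. Probab.}, 32:1902--1933, 2004.

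\bibitem{Du73} R.~M.~Dudley. Sample functions of the Gaussian process. \emph{Ann. Probab.}, 1:66--103, 1973.

\bibitem{FV74} W.~Fernandez de la Vega. On almost sure convergence of quadratic Brownian variation. \emph{Ann. Probab.}, 2:551--552, 1974.

\bibitem{Fo22} H.~F\"ollmer. Optimal couplings on Wiener space and an extension of Talagrand's transport inequality. In \emph{Stochastic Analysis, Filtering, and Stochastic Optimization}. Springer, 2022.

\bibitem{Ga91} N.~Gantert. \emph{Einige grosse Abweichungen der Brownschen Bewegung}. Dissertation, Universit\"at Bonn, 1991.

\bibitem{HNS09} Y.~Hu, D.~Nualart, and J.~Song. Fractional martingales and characterization of the fractional Brownian motion. \emph{Ann. Probab.}, 37:2404--2430, 2009.

\bibitem{Ja08} J.~Jacod. Asymptotic properties of realized power variations and related functionals of semimartingales. \emph{Stochastic Process. Appl.}, 118:517--559, 2008.

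\bibitem{Ka95} R.~L.~Karandikar. On pathwise stochastic integration. \emph{Stochastic Process. Appl.}, 57:11--18, 1995.

\bibitem{Mo76} I.~Monroe. Almost sure convergence of the quadratic variation of martingales: a counterexample. \emph{Ann. Probab.}, 4:133--138, 1976.

\bibitem{RST15} A.~Rakhlin, K.~Sridharan, and A.~Tewari. Sequential complexities and uniform martingale laws of large numbers. \emph{Probab. Theory Related Fields}, 161:111--153, 2015.

\end{thebibliography}

\end{document}
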